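\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\alph*)}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GU}{GU}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}
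\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}\newcommand{\qq}{\mathsf q}\newcommand{\sg}{\mathrm{sg}}
\newcommand{\cH}{\mathcal H}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\fp}{\mathfrak p}\newcommand{\fo}{\mathfrak o}
\newcommand{\wG}{{\wt G}}\newcommand{\wD}{{\wt D}}\newcommand{\wM}{{\wt M}}
\newcommand{\wB}{{\wt B}}\newcommand{\Sy}{\mathfrak S}

\title{On the Alperin--McKay--Navarro conjecture for simple groups of type $\mathrm A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We verify the inductive Alperin--McKay--Navarro condition for the simple linear and unitary groups at every prime, apart from six groups with an exceptional Schur multiplier. In non-defining characteristic we obtain, for every block of a quasi-simple group $\SL_n(q)$ or $\SU_n(q)$, a bijection between its height zero characters and those of its Brauer correspondent that also preserves $\ell$-adic fields of values and Schur indices.
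\end{abstract}
\maketitle

\section{Introduction}

Let $\ell$ be a prime, $B$ an $\ell$-block of a finite group and $b$ its Brauer correspondent. The Alperin--McKay conjecture predicts that the sets $\Irr_0(B)$ and $\Irr_0(b)$ of height zero characters have the same size. Let $\cH\le\mathrm{Gal}(\Q^{\rm ab}/\Q)$ consist of the automorphisms that act on roots of unity of $\ell'$-order as an integral power of $\xi\mapsto\xi^\ell$. Navarro \cite{Na} proposed that the two sets should be compatible with the action of $\cH_B$. Turull \cite{Tu} asked in addition that Schur indices over $\Q_\ell$ be preserved.

Sp\"ath \cite{Sp} reduced the Alperin--McKay conjecture to an \emph{inductive AM condition} on simple groups. The block-free version of Navarro's conjecture was reduced in \cite{NSV}. Chen \cite{Ch} has recently reduced the blockwise version to an \emph{inductive Alperin--McKay--Navarro (AMN) condition}, in which one pair of projective representations has to respect both block induction and the Galois action.

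Write $\SL_n(-q)=\SU_n(q)$ and $\GL_n(-q)=\GU_n(q)$. After the work of Cabanes and Sp\"ath on blocks of maximal defect \cite{CS15}, Brough and Sp\"ath \cite[Theorem 1.1(a)]{BS} verified the inductive AM condition for blocks of $\SL_n(\epsilon q)$ under two hypotheses: that $\ell\nmid 3q(q-\epsilon)$, and that the $\GL_n(\epsilon q)$-orbit of the block has an abelian stabilizer in the outer automorphism group. Ruhstorfer then treated all blocks of type $\mathrm A$ for $\ell\ge5$ \cite{Ru22}, and proved the Alperin--McKay conjecture for $\ell=2$ \cite{Ru25}. The part of the theorem of Brough and Sp\"ath that concerns weights was extended to all blocks in \cite{FLZ}, and we do not consider it here.

These results do not involve Galois automorphisms. The block-free condition of \cite{NSV} is known in defining characteristic \cite{Ru21,Jo} and for $\ell=2$ \cite{RSF}. For type $\mathrm A$, equivariant bijections and unipotent characters are treated in \cite{RSST}, and local characters in \cite{Loc}. The cases of the blockwise conjecture listed in the introduction of \cite{Ch} include the unipotent blocks of $\GL_n(q)$ with abelian defect groups. We prove the full inductive AMN condition in type $\mathrm A$, with no hypothesis on the prime or on the block.

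\begin{thm}\label{A}
Let $S$ be a simple group $\PSL_n(q)$ or $\PSU_n(q)$ that is not isomorphic to
\[\PSL_2(9),\ \PSL_3(4),\ \PSL_4(2),\ \PSU_4(2),\ \PSU_4(3)\ \text{ or }\ \PSU_6(2).\]
Then $S$ satisfies the inductive AMN condition of \cite[Definition 1.4]{Ch} for every prime.
\end{thm}

In defining characteristic this is an easy consequence of \cite{Ru21,Jo}. For the other primes we prove more. Let $\Irr_0(X\mid D)$ be the set of height zero characters in blocks of $X$ with defect group $D$.

\begin{thm}\label{B}
Let $G=\SL_n(\epsilon q)$ be quasi-simple, $\ell\nmid q$ a prime and $D$ an $\ell$-subgroup of $G$. There is an $\Aut(G)_D\times\cH$-equivariant bijection
\[\Omega:\Irr_0(G\mid D)\longrightarrow\Irr_0(N_G(D)\mid D)\]
such that the following hold for every $\chi$ and $\psi=\Omega(\chi)$.
\begin{enumerate}
\item $\bl(\psi)^G=\bl(\chi)$, and $\chi$ and $\psi$ lie over the same character of $Z(G)$.
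\item $\Q_\ell(\chi)=\Q_\ell(\psi)$, and $\chi$ and $\psi$ have the same Schur index over $\Q_\ell$.
\item Let $W=1$ or $W=Z(G)\cap\ker\chi$. The block relation \eqref{rel} holds for $\chi$ and $\psi$, viewed as characters modulo $W$, in every finite group that contains $G/W$ as a normal subgroup.
\end{enumerate}
\end{thm}

\begin{cor}
Navarro's and Turull's refinements of the Alperin--McKay conjecture hold for all blocks of the quasi-simple groups $\SL_n(q)$ and $\SU_n(q)$ in non-defining characteristic.
\end{cor}

Theorem \ref{B} applies to the six groups excluded from Theorem \ref{A}, but we prove nothing about the remaining characters of their exceptional covers.

The obstruction to comparing the Clifford theory of $\chi$ and $\psi$ is a cohomology class, and we treat its $\ell'$-part and its $\ell$-part separately. For unipotent blocks, Tate cohomology of lattices disposes of the $\ell'$-part and of the block condition at the same time, without computing any character extension. We pass to other blocks by the equivalences of Bonnaf\'e, Dat and Rouquier \cite{BDR}, whose use for inductive conditions is due to Ruhstorfer \cite{Ru22}, and by a semilinear form of the Dade--Puig extension theorem \cite{Pu}. The $\ell$-part vanishes by a multiplicity argument, except for one family of characters. For that family we use generalized Gelfand--Graev characters, following the idea of \cite{CS17,SFT,RSST}. The underlying count of characters is that of Michler and Olsson \cite{MO}.

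Section \ref{s2} gives a criterion that reduces Theorem \ref{B} to a statement about $\GL_n(\epsilon q)$. Section \ref{s3} describes defect groups and their normalizers. The $\ell'$-part of the obstruction is handled in Section \ref{s4} and the $\ell$-part in Section \ref{s5}. Section \ref{s6} contains the proofs of the two theorems.

\section{The inductive AMN condition}\label{s2}

\subsection{The condition}
Let $X\lhd\wh X$ and $M=N_X(D)$. Suppose that $\chi\in\Irr_0(X\mid D)$ and $\psi\in\Irr_0(M\mid D)$ have the same stabilizer in $N_{\wh X}(D)\times\cH$. Following \cite{NSV,Ch}, one writes
\begin{equation}\label{rel}
(\wh X_{\chi^\cH},X,\chi)_\cH\ \ge_b\ (N_{\wh X}(D)_{\psi^\cH},M,\psi)_\cH
\end{equation}
if there are projective representations $\cP$ of $\wh X_\chi$ and $\cP'$ of $N_{\wh X}(D)_\psi$ over $\Q^{\rm ab}$, associated with $\chi$ and $\psi$, with the following properties.
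\begin{enumerate}[label=(\roman*)]
\item Their factor sets agree and take roots of unity as values, and they give the same scalars on $C_{\wh X}(X)$.
\item For $a\in(N_{\wh X}(D)\times\cH)_\chi$, the scalar functions that compare $\cP^a$ with $\cP$ and $\cP'^a$ with $\cP'$ agree.
\item For $X\le J\le\wh X_\chi$, the resulting bijection $\Irr(J\mid\chi)\to\Irr(N_J(D)\mid\psi)$ is compatible with block induction.
\end{enumerate}
A simple group with universal covering group $G$ satisfies the inductive AMN condition as soon as there are equivariant bijections as in Theorem \ref{B} for all $D$, satisfying (a) and (c).

\subsection{Links}
Fix a finite Galois extension $K/\Q_\ell$ with group $H$, valuation ring $\cO$, maximal ideal $\fp$ and residue field $k$. Let $\cO_0$ be the valuation ring of its maximal unramified subfield. We take $K$ to contain enough roots of unity, and to be so ramified that the numbers $|f|$ below lie in $|K|$. The groups $H$ and $\cH$ induce the same automorphisms on the roots of unity in $K$.

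Let a finite group $\Gamma$ act on $\cO X$ by ring automorphisms. We assume that $a\in\Gamma$ acts on $\cO$ through a homomorphism $\Gamma\to H$, and on $x\in X$ by $a(x)=\tau_a(x)\alpha_a(x)$, where $\tau_a$ is a linear character and $\alpha_a\in\Aut(X)$. Let $\Gamma^0$ be the subgroup of those $a$ that are trivial in $H$ and for which $\tau_a$ has $\ell'$-order.

An \emph{$a$-intertwiner} of a module is an additive map $f$ with $f(xv)=a(x)f(v)$ for $x\in\cO X$. We identify simple modules with their characters. If $V$ is a $\Gamma$-stable simple module over $K$ or $k$, its $a$-intertwiners form a line $\cL_a(V)$. Over $K$ put $|f|=|\det f|^{1/\dim V}$ and $\ol\cL_a(V)=\{|f|\le1\}/\{|f|<1\}$. The intertwiners with $|f|=1$ form a compact group, so they preserve a lattice. Over $k$ put $\ol\cL_a(V)=\cL_a(V)$.

\begin{df}
Let $V$ and $V'$ be $\Gamma$-stable simple modules for $X$ and $X'$. A \emph{link} $V\to V'$ over $\Gamma$ is a family of linear isomorphisms $\iota:\cL_a(V)\to\cL_a(V')$, $a\in\Gamma$, with $\iota(fg)=\iota(f)\iota(g)$. A \emph{residual link} is defined in the same way with $\ol\cL_a$. Let $Y\le X\cap X'$ be a subgroup of $\Gamma$ acting by conjugation. The link is \emph{strict on $Y$} if $\iota(y_V)=y_{V'}$ for $y\in Y$. \emph{Strict} means strict on $\Gamma\cap X\cap X'$.
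\end{df}

A link preserves $|\cdot|$, so it induces a residual link. Giving a link is the same as giving an action of $\Gamma$ by intertwiners on the bimodule $\Hom(V',V)$, namely $m\mapsto fm\,\iota(f)^{-1}$. Links can be composed, inverted, and twisted by homomorphisms $\Gamma\to\Z_\ell^\times$. We often use two further facts.
\begin{itemize}
\item If $\Gamma=Y\Gamma_1$ with $Y\lhd\Gamma$ and $Y\le X\cap X'$, then a link over $\Gamma_1$ that is strict on $Y\cap\Gamma_1$ extends uniquely to a link over $\Gamma$ that is strict on $Y$.
\item Restriction of intertwiners gives a strict link from a character to its Clifford correspondent, over the stabilizer of the latter.
\end{itemize}

\begin{lm}\label{det}
Let $Y=\Gamma\cap X\cap X'$.
\begin{enumerate}
\item Suppose that the non-zero elements of the lines $\ol\cL_a(V)$ act by $a$-intertwiners on $kX'$-modules $U^+$ and $U^-$, compatibly with products and scalars. Let $V'$ have multiplicity $\pm1$ in $[U^+]-[U^-]$. Then there is a residual link $V\to V'$ with the following property. If $f\in\ol\cL_a(V)$ acts on $U^\pm$ as an element $v\in kX'$ with $vx=a(x)v$ for all $x\in X'$, then $\iota(f)=v_{V'}$.
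\item Let $V,V'$ be modules over $K$, with $X'\le X$. If $\Gamma/Y$ is an $\ell$-group and $V'$ has multiplicity prime to $\ell$ in $V$, then there is a strict link.
\item Let $V,V'$ be modules over $K$. If there is a strict link over the preimage of a Sylow $\ell$-subgroup of $\Gamma/Y$, then every strict residual link over $\Gamma$ lifts to a strict link.
\end{enumerate}
\end{lm}
\begin{proof}
(a) Replace $U^\pm$ by the sum of its radical layers. A pair $(f,f')$ of non-zero $a$-intertwiners of $V$ and $V'$ acts on $\Hom_{X'}(V',U^\pm)$ by $m\mapsto fmf'^{-1}$. Hence it acts on the line
\[\det\Hom_{X'}(V',U^+)\otimes\det\Hom_{X'}(V',U^-)^{-1}.\]
Scalars act through $f$ with weight $\pm1$ and through $f'$ with weight $\mp1$. Fix a basis vector of this line, and let $\iota(f)$ be the unique $f'$ such that $(f,f')$ fixes it. This is a residual link. If $f\neq0$ acts as $v$, then $(f,v_{V'})$ acts trivially. If $f=0$ acts as $v$, then $v_{V'}=0$.

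For (b) and (c), the pairs $(a,j)$ with $j:\cL_a(V)\to\cL_a(V')$ a linear isometry form an extension of $\Gamma$ by $\cO^\times$. It contains a normal copy of $Y$, and strict links are the splittings of the quotient extension of $\Gamma/Y$. In (b), the determinant of $\Hom_{X'}(V',V)$ shows that its class is killed by an integer prime to $\ell$. For (c), write $\cO^\times=k^\times\times(1+\fp)$. A strict residual link splits the first component. The second has coefficients in a $\Z_\ell$-module, so it is detected on a Sylow $\ell$-subgroup.
\end{proof}

\subsection{Some block theory}
For $a\in\Gamma^0$ put
\[Z_a(X)=\{u\in\cO_0X: ux=a(x)u\text{ for all }x\in X\}.\]
Such an element $u$ defines a class $u_V\in\ol\cL_a(V)$. If $X'\le X$ is $\Gamma$-stable, the part $u|_{X'}$ of $u$ supported on $X'$ lies in $Z_a(X')$. A residual link $V\to V'$ is \emph{compatible at $a$} if $\iota(u_V)=(u|_{X'})_{V'}$ for all $u\in Z_a(X)$. It is \emph{good} if it is strict and compatible at all $a\in\Gamma^0$. A link is good if it is strict and its residual link is good.

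The group $R$ in the next lemma is Dade's ramification group.

\begin{lm}\label{ratio}
Let $X'=N_X(Q)$ for a $\Gamma$-stable $\ell$-subgroup $Q$. Let $V$ and $V'$ lie in blocks $B$ and $b$ with $b^X=B$, and let $\iota:V\to V'$ be a residual link that is strict on $X'$. Let $R$ be the set of $a\in\Gamma^0$ such that $u_V\ne0$ for some $u\in Z_a(X)$.
\begin{enumerate}
\item $R$ is a group, and $\iota$ is compatible at every $a\in\Gamma^0\setminus R$. There is a homomorphism $\nu:R\to k^\times$, trivial on $X'$, with $\iota(u_V)=\nu(a)(u|_{X'})_{V'}$ for $a\in R$ and $u\in Z_a(X)$.
\item If $a\in R$ normalizes a defect group $P$ of $B$, then there is $h\in X$ such that $h^{-1}a$ centralizes $P$ and fixes each block of $C_X(P)$ that induces to $B$.
\end{enumerate}
\end{lm}
\begin{proof}
(a) Let $u\in Z_a(X)$ and $v\in Z_{a'}(X)$. The difference $(uv)|_{X'}-u|_{X'}v|_{X'}$ is a sum over pairs $(g,h)$ with $gh\in X'$ and $h\notin X'$. The group $Q$ acts on these pairs by
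\[d\cdot(g,h)=\big(aa'(d)\,g\,a'(d)^{-1},\ a'(d)\,h\,d^{-1}\big).\]
This action has no fixed points, and it preserves the coefficients and the image of $gh$ in $X'/Q$. So the difference lies in the radical of $\cO_0X'$.

Thus both $u\mapsto\iota(u_V)$ and $u\mapsto(u|_{X'})_{V'}$ are multiplicative. They agree on $Z_1(X)$ because $b^X=B$. If $a$ has order $N$ and $u,v\in Z_a(X)$, then $u^N$ and $vu^{N-1}$ lie in $Z_1(X)$. Hence the two maps vanish together, and their ratio depends only on $a$.

(b) Let $u_V\neq0$. Let $u_P$ be the reduction modulo $\fp$ of the part of $u$ supported on the elements $h$ with $hdh^{-1}=a(d)$ for all $d\in P$. The same orbit argument gives $u_P^N=\Br_P(u^N)$, which is invertible on $\Br_P(1_B)$. So such an $h$ exists, and $h^{-1}a$ acts on $kC_X(P)\Br_P(1_B)$ as conjugation by $h^{-1}u_P$.
\end{proof}

\begin{lm}\label{triple}
Let $\chi\in\Irr_0(X\mid D)$ and $\psi\in\Irr_0(M\mid D)$, where $M=N_X(D)$, have the same stabilizer $\Gamma$ in $\Aut(X)_D\times H$. Suppose that there is a link over $\Gamma$ that sends $m_\chi$ to $m_\psi$ for all $m\in M$ and is compatible at all $a\in\Gamma^0$. Then \eqref{rel} holds for every $\wh X$, and $\chi$ and $\psi$ have the same field of values and the same Schur index over $\Q_\ell$.
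\end{lm}
\begin{proof}
Links persist when $K$ is enlarged. Choose $\cP$ over $\Q^{\rm ab}$ with a factor set of finite order, and put $\cP'(x)=\iota(\cP(x))$. This comes from a representation of a finite central extension, so it can be written over $\Q^{\rm ab}$. Property (i) is clear. The comparison function for $a$ records the scalars in relations $f\cP(x)f^{-1}=c\,\cP(x')$, where $f$ is an intertwiner. These relations are preserved by $\iota$, which gives (ii).

For (iii) we argue as in \cite[Theorem 4.4]{NS}. A class sum of $J$ has the form $\sum u_xx^{-1}$, where $x$ runs over a transversal of $J/X$ in $N_J(D)$ and $u_x\in Z_x(X)$. In a representation $\mathcal Q\otimes\cP$ it acts as $\sum s_x\mathcal Q(x^{-1})$, where $s_x$ is the scalar by which $u_x\cP(x^{-1})$ acts. Its part in $N_J(D)$ acts in $\mathcal Q\otimes\cP'$ in the same way, with scalars $s'_x$. Compatibility says that $s_x\equiv s_x'\bmod\fp$. Since $\mathcal Q$ can be written over $\cO$, the two central characters are congruent.

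Finally, $H_\chi=H_\psi$ acts semilinearly on $\Hom(\psi,\chi)$. This bimodule therefore descends to $\Q_\ell(\chi)$, and the two Brauer classes coincide.
\end{proof}

\subsection{A criterion in type $\mathrm A$}
Let $q$ be a power of a prime $p\ne\ell$, and put $\qq=\epsilon q$. On $\GL_n(\ol\F_p)$ let $F_p$ raise the entries to the $p$th power, and let $\gamma$ be the transpose-inverse map. Put
\[\wh E=\langle F_p\rangle\times\langle\gamma\rangle,\qquad F=F_q\gamma^{(1-\epsilon)/2},\qquad E_j=\wh E/\langle F^j\rangle,\qquad E=E_1.\]
Let $\wG=\GL_n(\qq)$, $G=\SL_n(\qq)$, $T=\wG/G$, $\wh T=\Irr(T)$ and $A=\wG\rtimes E$. The group
\[\bA=\wh T\rtimes(A\times H)\]
acts on $\cO\wG$, where $\tau\in\wh T$ sends $g$ to $\tau(g)g$. Put $\Lambda=\bA/\wG$.

Let $\wB$ be a block of $\wG$ with defect group $\wD$. Put $D=\wD\cap G$, $M=N_G(D)$ and $\wM=N_\wG(D)$, and let $\wt b$ be the Brauer correspondent of $\wB$ in $\wM$. The description in Section \ref{s3} shows that $\wD G/G=T_\ell$ and $C_\wG(\wD)G=\wG$. So every block covered by $\wB$ has defect group $D$ and is stable under the preimage $G^\flat$ of $T_\ell$.

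Let $\Irr^*(\wB)$ and $\Irr^*(\wt b)$ consist of the characters in these blocks that lie over height zero characters of $G$ and $M$, respectively. We say that $\wB$ \emph{satisfies $(*)$} if there is an $N_\bA(D)_\wB$-equivariant bijection $\Irr^*(\wB)\to\Irr^*(\wt b)$ such that corresponding characters lie over the same character of $Z(\wG)$ and are joined by a good link over their stabilizer.

\begin{thm}\label{crit}
Let $G$ be quasi-simple. If every block of $\wG$ for which $D$ is non-central satisfies $(*)$, then Theorem \ref{B} holds.
\end{thm}
\begin{proof}
For central $D$ we take the identity map. Fix a non-central $D$.

\emph{Step 1: the bijection.} By the Harris--Kn\"orr correspondence, $(*)$ gives an $N_\bA(D)$-equivariant bijection $\wt\chi\mapsto\wt\psi$ between the characters of $\wG$ over $\Irr_0(G\mid D)$ and those of $\wM$ over $\Irr_0(M\mid D)$. Choose the links on orbit representatives and transport them. Then $N_\bA(D)$ acts by intertwiners on the Morita bimodule $\cY=\bigoplus\Hom(\wt\psi,\wt\chi)$. The group $\wM$ acts by conjugation, and $Z(\wG)$ acts trivially.

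The eigenspaces of $\wh T$ define a $T$-grading of $\cY$. Its identity component $\cY_1$ satisfies $\cY=K\wG\otimes_{KG}\cY_1=\cY_1\otimes_{KM}K\wM$. Taking the identity component of $\End_{K\wG}(\cY)$ shows that $\cY_1$ is again a Morita bimodule. Thus
\[\cY_1=\bigoplus\Hom(\psi,\chi)\]
for a bijection $\chi\mapsto\psi$ from $\Irr_0(G\mid D)$ to $\Irr_0(M\mid D)$. The action of $N_A(D)\times H$ on $\cY_1$ shows that this bijection is equivariant. It also provides links $\iota:\chi\to\psi$ that are strict on $M$, and for which $Z(\wG)$ acts trivially on the bimodule.

\emph{Step 2: elements invariant under $G^\flat$.} Let $x\in N_A(D)_\chi$, and let $u\in\cO_0G$ satisfy $ug=x(g)u$ for all $g\in G^\flat$. We claim that $\iota(u_\chi)=(u|_M)_\psi$.

The $\ell'$-group $\wG/G^\flat$ acts on such elements of $\cO_0\wG$ by $u\mapsto x(g)ug^{-1}$. Decomposing into eigenvectors gives $u=\sum u_\tau$, with $\tau\in\wh T_{\ell'}$ and $u_\tau\in Z_{x\tau}(\wG)$. Consider the operator
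\[y\longmapsto u_\tau\, y-(x\tau)(y)\,u_\tau|_\wM\]
on a component $\Hom(\wt\psi,\wt\chi)$. It is zero if $x\tau$ does not fix $\wt\chi$. Otherwise, as the link is good, it is left multiplication by an intertwiner of absolute value less than $1$. Choose in each component a lattice that is stable under left multiplication by the intertwiners of absolute value $1$ that are $K$-linear. Then the sum of our operators maps the sum of these lattices into $\fp$ times itself. On $\cY_1$ this sum is $y\mapsto uy-x(y)u|_M$, and the claim follows.

Taking $x=1$ and $u=1_{\bl(\chi)}$ gives $\bl(\psi)^G=\bl(\chi)$.

\emph{Step 3: the block condition.} Let $W=Z(G)\cap\ker\chi$. Apply Lemma \ref{ratio} to $G/W$ and $M/W$, and let $R$ and $\nu$ be as there. Let $\omega:A\to\F_\ell^\times$ give the action on the subgroup of order $\ell$ of $Z(\wG)$, with $\omega=1$ if there is no such subgroup.

Let $x\in R\cap\ker\omega$ be an $\ell'$-element. Then $x$ centralizes $Z(\wG)_\ell$ and $T_\ell$, and it acts as an inner automorphism on the block of $\chi$ in $G/W$. So $(G/W)\rtimes\langle x\rangle$ has $|x|$ blocks covering this block, permuted regularly by $\Irr(\langle x\rangle)$. In each of their idempotents the coefficient of $x^{-1}$ is a unit of the block. Since $W_\ell$ is central in $G\rtimes\langle x\rangle$, these idempotents lift to block idempotents of that group. The $\ell$-group $G^\flat/G$ permutes the lifts and commutes with the regular action of the $\ell'$-group $\Irr(\langle x\rangle)$, so it fixes each of them. The coefficient $u$ of $x^{-1}$ in a lift is therefore as in Step 2, with $u_\chi\neq0$. Hence $\nu(x)=1$.

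Since $\nu$ is also trivial on $\ell$-elements, it is the restriction of a power of $\omega$. After twisting $\iota$ by the Teichm\"uller lift of a suitable power of $\omega$, it is compatible at all $a$, for $G/W$ and hence for $G$.

If $n>2$, then $A/Z(\wG)=\Aut(G)$. If $n=2$, we take $\epsilon=1$ and the same holds for $\wG\langle F_p\rangle$ in place of $A$. Now Lemma \ref{triple} applies to $G$ and to $G/W$.
\end{proof}

\section{Defect groups in type $\mathrm A_{n-1}$}\label{s3}

From now until Section \ref{s6}, $n\geq1$ and $\qq$ are arbitrary. For blocks of $\wG$ we refer to \cite{FS,Br}, and for normalizers of defect groups to \cite{AF,An,CF}.

\subsection{Levi subgroups and characters}\label{s31}
If $c$ is a permutation matrix, Lang's theorem identifies $A$ with $(\GL_n(\ol\F_p)^{cF}\rtimes\wh E)/\langle cF\rangle$. If $\det c=1$, this identification respects $G\rtimes E$. It shows that the normalizer in $A$ of a Levi subgroup with rational points $\prod\GL_{n_i}(\qq^{d_i})$ is a split extension of this group. A complement is generated by the fibre product of the $E_{d_i}$ over $E$ and by the permutations of isomorphic factors.

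The characters of $\wG$ are labelled by partition-valued functions $\lambda$ on the orbits $\fo$ of $x\mapsto x^\qq$ in $\ol\F_p^\times$, with $\sum|\fo||\lambda(\fo)|=n$. The group $\bA$ acts on labels by permuting the orbits. Up to signs, the unipotent character $\chi_\lambda$ corresponds to the Schur function $s_\lambda$, and Lusztig induction from $\GL_r(\qq)\times\GL_m(\qq^j)$ corresponds to $(f,g)\mapsto f\cdot(g\circ p_j)$.

By \cite{Di,Ge}, the simple modules in unipotent blocks can be labelled $\varphi_\lambda$ in such a way that the reduction of $\chi_\lambda$ is $\varphi_\lambda$ plus a sum of modules $\varphi_\nu$ with $\nu\rhd\lambda$. A product of plethysms $s_\lambda\circ p_j$ has a smallest Schur constituent $s_\nu$ in the dominance order, with coefficient $\pm1$. To see this, conjugate all partitions and take leading monomials. Consequently:
\begin{equation}\label{lead}
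\text{the reduction of the corresponding virtual character contains $\varphi_\nu$ with multiplicity $\pm1$.}
\end{equation}

\subsection{Unipotent blocks}\label{s32}
Let $e$ be the order of $\qq$ modulo $\ell$, and let $\mu$ be the Sylow $\ell$-subgroup of $\GL_1(\qq^e)$. A unipotent block has an $e$-core $\kappa\vdash r$ and a weight $w$, where $n=r+ew$. Let $w=\sum w_i\ell^i$ be the $\ell$-adic expansion. A defect group is $\wD=\prod D_{(i)}^{w_i}$, where $D_{(i)}$ is a Sylow $\ell$-subgroup of $\GL_{\ell^i}(\qq^e)$. We call these direct factors the \emph{summands} of $\wD$.

We take $D_{(i)}=\mu\wr P_i$, with $P_i$ a Sylow $\ell$-subgroup of $\Sy_{\ell^i}$, unless $\ell=2$, $\qq\equiv3\bmod4$ and $i\ge1$. In that case $D_{(i)}=D_{(1)}\wr P_{i-1}$ with $D_{(1)}$ semidihedral. We can choose $D_{(1)}$ to be $E$-stable, because $E_{2'}$ centralizes a subgroup of odd index in $\GL_2(\qq)$. For $w>0$ we have
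\begin{equation}\label{norm}
N_A(\wD)=\wD C_\wG(\wD)\rtimes IE_e,\qquad I=\prod_i(C_e\times C_{\ell-1}^i)\wr\Sy_{w_i},
\end{equation}
where $E_e$ is embedded diagonally. The group $I$ has order prime to $\ell$. For odd $\ell$ the group \eqref{norm} acts monomially on $\wD/\Phi(\wD)$, with a summand $D_{(i)}$ contributing $i+1$ coordinates, and $I$ acts faithfully.

Put $\Theta=N_\wG(\wD)/O^\ell(C_\wG(\wD))=\wD\rtimes I$. Then
\begin{equation}\label{ab}
\Theta/[\wD,\wD]\cong\prod_i\big((\mu\rtimes C_e)\times(C_\ell\rtimes C_{\ell-1})^i\big)\wr\Sy_{w_i}.
\end{equation}
Here the coordinate in $\mu$ is the determinant. The characters of $C_e$ and of $(C_\ell\rtimes C_{\ell-1})^i$ are fixed by $E_e\times H$.

\begin{lm}\label{count}
There is a bijection from the height zero characters of the block to $\Irr_{\ell'}(\Theta)$. It commutes with $E_e\times H$ and with multiplication by characters in $\wh T_\ell$, and it preserves central characters on $Z(\wG)_\ell$.
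\end{lm}
\begin{proof}
Put $\Xi=\Irr(\mu\rtimes C_e)$. Consider a label $\lambda$ in the block that is supported on $|\mu|$-th roots of unity. The $e$-quotient of $\lambda(\{1\})$ and the other values of $\lambda$ form a multipartition $(\lambda_\xi)_{\xi\in\Xi}$ of $w$. The height zero characters are those of this form for which $w!$, divided by the product of all hook lengths of the $\lambda_\xi$, is prime to $\ell$. This follows from the hook formula for the degrees; see \cite{MO}. For $e=1$, and so for $\ell=2$, it suffices to reduce the degree polynomial modulo $\qq-1$.

Taking $\ell$-core towers \cite{Ma71} identifies these multipartitions with the families of partitions $(\pi_{\xi,i,y})$, where $1\le y\le\ell^i$ and $\sum_{\xi,y}|\pi_{\xi,i,y}|=w_i$. By \eqref{ab}, the same families label $\Irr_{\ell'}(\Theta)$. On both sides all the actions are through $\Xi$. If $e=1$, both central characters equal $\prod\xi^{|\lambda_\xi|}$.
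\end{proof}

\subsection{Arbitrary blocks}\label{s33}
A block $\wB$ of $\wG$ belongs to a semisimple $\ell'$-element $s$. Let $\mathbf L$ be a Levi subgroup dual to its centralizer, and write $L=\mathbf L^F=\prod L_i$ with $L_i=\GL_{n_i}(\qq^{d_i})$. Then $\wB$ corresponds to a block $b_L=\hat s\otimes\bigotimes b_i$ of $L$, where the $b_i$ are unipotent. The two blocks have a common defect group $\wD=\prod\wD_i$, with $\wD_i$ as in \S\ref{s32}. Put
\[C=C_\wG(\wD),\qquad C_L=C\cap L,\qquad N=N_\wG(\wD),\qquad\cN_L=N_\bA(\mathbf L,b_L,\wD).\]
Then $\cN_L$ maps onto $\Lambda_\wB$, and $\cN_L\cap\wG=N_L(\wD)$.

The group $C$ has one factor $\GL_m(\qq^\delta)$ with $\ell\nmid m$ for each summand of $\wD$. It has one further factor for the fixed space of $\wD$, which is zero if $\ell\mid\qq-1$. Thus $\wD C=\wD\times O^\ell(C)$. By \S\ref{s31} and \eqref{norm},
\begin{equation}\label{split}
N_A(\mathbf L,\wD)/O^\ell(C_L)\ \text{ splits over }\wD.
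\end{equation}

We use the following results of \cite{BR} and \cite[Theorems 1.1 and 1.3, \S\S3--4]{BDR}. Let $\mathcal C$ be the $b_L$-part of the complex of $\ell$-permutation bimodules given by the Deligne--Lusztig variety of a parabolic subgroup with Levi complement $\mathbf L$.
\begin{itemize}
\item The cohomology of $\mathcal C$ lies in one degree. It induces a Morita equivalence between $\wB$ and $b_L$ over $\cO$, and its isomorphism class does not depend on the parabolic subgroup. We write $\cX$ for this bimodule over $k$.
\item For $Q\le\wD$, the Brauer construction $\mathcal C(\Delta Q)$ is the analogous complex for $C_\wG(Q)$ and $C_L(Q)$. Its cohomology again lies in one degree and induces a Morita equivalence.
\item The blocks $\wB$ and $b_L$ have equivalent categories of subpairs.
\end{itemize}
The Deligne--Lusztig variety is graded by the determinant, so its cohomology is compatible with the action of $\wh T$. It is also compatible with $H$ and with bijective endomorphisms that commute with $F$. Independence of the parabolic subgroup therefore shows that $\cX$, and the resulting bijection of characters, are stable under $\cN_L$.

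\section{Clifford theory modulo $\ell$}\label{s4}

\subsection{Endopermutation modules}
We need a semilinear form of the theorem of Dade and Puig \cite{Pu}.

\begin{lm}\label{dade}
Let $P$ be an $\ell$-group and $W$ an endopermutation $kP$-module with $\End(W)(P)\ne0$. Let $\mathcal G$ be the group of pairs $(\alpha,f)$, where $\alpha\in\Aut(P)$ and $f$ is a semilinear bijection of $W$ with $f(xw)=\alpha(x)f(w)$. Write $\End(W)(P)=\End(W[P])$. Then there is a semilinear action $(\alpha,f)\mapsto f[P]$ of $\mathcal G$ on $W[P]$ that induces its natural action on $\End(W)(P)$. Moreover $f[P]=\Br_P(f)$ whenever $\alpha=1$ and $f$ is linear.
\end{lm}
\begin{proof}
We use induction on $|P|$. Let $P\neq1$ and $Z=Z(P)$. For $Q<Z$ let $J_Q$ be the augmentation ideal of $k[Z/Q]$, and interpret negative tensor powers as duals. By Dade's classification for abelian groups \cite{Da}, there are integers $n_Q$ such that $W\otimes W_0$ is a permutation $kZ$-module, where $W_0=\bigotimes_QJ_Q^{\otimes n_Q}$. They are unique if we require $n_Q\in\{0,1\}$ when $Z/Q$ is cyclic, and $n_Q=0$ when $|Z/Q|=2$.

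By uniqueness $n_{\alpha(Q)}=n_Q$ for $(\alpha,f)\in\mathcal G$. So $\mathcal G$ acts on $W_0$, through $\alpha$ and the action on coefficients. Hence it acts on the Brauer quotient $W_1=(W\otimes W_0)(Z)$. Since $\End(W_0)(Z)=k$, we have $\End(W_1)=\End(W)(Z)$, and linear pairs with $\alpha|_Z=1$ act on $W_1$ as $\Br_Z(f)$.

In particular the image of $P$ in $\mathcal G$ acts on $W_1$. Here $Z$ acts by scalars of $\ell$-power order, hence trivially. So $W_1$ is an endopermutation $k[P/Z]$-module with $\End(W_1)(P/Z)=\End(W)(P)$, and induction applies.
\end{proof}

\subsection{Unipotent blocks}
Keep the notation of \S\ref{s32}. Put $M_1=\GL_r(\qq)\times\GL_{ew}(\qq)$, and let $A_1\le A$ be the stabilizer of its two factors. Let $\wh\kappa$ be the $kM_1$-module $\varphi_\kappa\otimes k$. Note that $N_A(\wD)\le A_1$.

\begin{prop}\label{unip}
Every simple module $\varphi_\lambda$ in the block has a strict link $\varphi_\lambda\to\wh\kappa$ over $A_1\times H$ such that $\iota(u_{\varphi_\lambda})=\Br_\wD(u)_{\wh\kappa}$ for all $a\in C_A(\wD)$ and $u\in Z_a(\wG)$.
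\end{prop}
\begin{proof}
If $w=0$ we take the identity. Let $w>0$, and let $\xi\in\mu$ have order $\ell$. For $1\le i\le w$ let $z_i=\diag(\xi,\dots,\xi,1,\dots,1)\in\GL_w(\qq^e)$, with $i$ entries $\xi$. After conjugation we may assume that $S=\langle z_1,\dots,z_w\rangle\le\wD$. Put $X_{w+1}=\wG$ and
\[X_i=C_{X_{i+1}}(z_i)=\GL_r(\qq)\times\GL_i(\qq^e)\times\GL_1(\qq^e)^{w-i}.\]
The group $\Gamma=(X_1\rtimes E_e)\times H$ acts on $S$ by power maps, through a character $\omega:\Gamma\to\F_\ell^\times$. This character is faithful on $(\Gamma\cap\wG)/X_1\cong C_e$. Moreover $M_1\Gamma=A_1\times H$.

We also have $C_A(S)\le\Gamma$. Indeed, an element of $C_A(S)$ differs from an element of $E_e$ by some $g\in\wG$ that acts on $S$ as a power map. As $g$ normalizes $\langle z_w\rangle$, this power map is induced by $\langle F\rangle$, and so $g\in X_1\langle F\rangle$.

Put $V_{w+1}=\varphi_\lambda$. We construct modules $V_i=\varphi_\kappa\otimes\varphi_{\nu_i}\otimes k$ for $X_i$, together with links $V_{i+1}\to V_i$ over $\Gamma$. Let $\chi$ be the unipotent character of $X_{i+1}$ with the same label as $V_{i+1}$. It occurs once in the projective cover of $V_{i+1}$ over $\cO_0$. Let $U$ be the quotient lattice that affords it. Every intertwiner of $V_{i+1}$ lifts to $U$, uniquely up to a factor in $1+\ell\cO_0$. It therefore acts on the Tate cohomology groups
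\[U^+=\wh H^0(\langle z_i\rangle,U),\qquad U^-=\wh H^{-1}(\langle z_i\rangle,U),\]
which are $kX_i$-modules.

Let $y\in X_i$ be $\ell$-regular. Each eigenspace of $y$ on $U$ is a direct sum of $\langle z_i\rangle$-lattices that are trivial, free, or isomorphic to the augmentation ideal. These contribute $1$, $0$ and $-1$, both to the trace of $z_i$ and to $\dim U^+-\dim U^-$. So the Brauer character of $[U^+]-[U^-]$ at $y$ is
\[\chi(z_iy)={}^*\!R^{X_{i+1}}_{X_i}(\chi)(y),\]
where the equality is the commutation formula \cite[Theorem 21.4]{CE}.

For $i=w$, the part of $^*\!R(\chi)$ in which the first factor is $\chi_\kappa$ corresponds, up to signs, to the product of the Schur functions of the $e$-quotient of $\lambda$ \cite[I.5, Example 24]{Ma}. The character $\chi_\kappa$ has defect zero, so \eqref{lead} gives a module $V_w$ of multiplicity $\pm1$. For $i<w$, the constituents of $^*\!R(\chi)$ arise by removing a box from $\nu_{i+1}$, each with coefficient $\pm1$. The smallest of them gives $V_i$.

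Lemma \ref{det}(a) now yields a link $V_{i+1}\to V_i$ that is strict on $X_1$. Let $a\in C_A(\wD)$ and $u\in Z_a(\wG)$. The element $u|_{X_{i+1}}$ commutes with $z_i$, and it differs from $u|_{X_i}$ by a relative trace from the trivial subgroup to $\langle z_i\rangle$. Such traces annihilate Tate cohomology. So the link sends the action of $u|_{X_{i+1}}$ to that of $u|_{X_i}$.

Since $V_1$ is the restriction of $\wh\kappa$, composition gives a link $\varphi_\lambda\to\wh\kappa$ over $\Gamma$. It sends $u$ to $\Br_S(u)$. As $\wD$ acts trivially on $\wh\kappa$, the elements $\Br_S(u)$ and $\Br_\wD(u)$ act on it in the same way. The failure of strictness on $\Gamma\cap\wG$ is a character of $C_e$. We remove it by twisting with a power of $\omega$, which is trivial on $C_A(\wD)$. The link then extends to $M_1\Gamma$.
\end{proof}

\subsection{Arbitrary blocks}
We return to the notation of \S\ref{s33}.

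\begin{prop}\label{glob}
There is a $\wB$-subpair $(\wD,\beta)$ whose stabilizer in $\bA$ is $\cN=C\cN_L$, so that $N_\beta=CN_L(\wD)$. The simple $kC\beta$-module has an $\cN$-stable extension $\zeta$ to $N_\beta$ with the following property. Every $\chi\in\Irr(\wB)$ has a strict residual link $\chi\to\zeta$ over $\cN_\chi$ such that $\iota(u_\chi)=\Br_\wD(u)_\zeta$ whenever $a\in\cN_\chi^0$ centralizes $\wD$ and $u\in Z_a(\wG)$.
\end{prop}
\begin{proof}
\emph{Step 1: passing to a simple module.} Let $\chi$ correspond to $\hat s\otimes\bigotimes\chi_i$. If $\chi_i$ has label $\lambda$, then on $\ell$-regular elements it agrees up to signs with the virtual unipotent character attached to $\prod_\fo s_{\lambda(\fo)}\circ p_{|\fo|}$. So \eqref{lead} singles out a composition factor $\varphi_i$ of multiplicity one. Put $\varphi_L=\hat s\otimes\bigotimes\varphi_i$ and $\varphi=\cX\otimes_L\varphi_L$. Then $\varphi$ is $\cN_\chi$-stable and occurs once in the reduction of $\chi$. By Lemma \ref{det}(a) there is a good residual link $\chi\to\varphi$. It remains to link $\varphi$ to $\zeta$.

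\emph{Step 2: the group $L$.} Let $\zeta_L$ be the restriction of $\hat s\otimes\bigotimes\wh\kappa_i$ to $N_L(\wD)$. The automorphism $x\mapsto\hat s(x)x$ of $kL$ transforms the action of $\cN_L$ into an action by group automorphisms and field automorphisms alone. By \S\ref{s31}, this action is through the groups $L_i\rtimes E_{d_i}$, permutations of factors, and $H$.

Choose the links of Proposition \ref{unip} so that they depend only on $d_i$ and on the label of $\varphi_i$. The tensor product of the corresponding bimodules then gives a strict link $\iota_L:\varphi_L\to\zeta_L$ over the stabilizer of $\varphi_L$ in $\cN_L$. An element $a\in\cN_L^0$ that centralizes $\wD$ normalizes each factor of positive weight, and on the product of the other factors the link is the identity. So $Z_a(L)$ is a tensor product, and $\iota_L(u)=\Br_\wD(u)$ for $u\in Z_a(L)$. In particular $\beta_L=\Br_\wD(b_L)$ contains the $N_L(\wD)$-stable simple module $\zeta_L|_{C_L}$, so it is a single block of $C_L$.

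\emph{Step 3: the local bimodule.} Put $P=\Delta\wD$. For each subgroup of $P$, the Brauer construction of $\mathcal C$ has cohomology in exactly one degree. Hence $\End(\mathcal C)$ is split as a complex of $kP$-modules \cite[Proposition 3.3]{Mi}. It follows that $\cX$ is an endopermutation $kP$-module, and that the $(kC,kC_L)$-bimodule $\cX[P]$ is the cohomology of $\mathcal C(P)$. Thus $\cX[P]$ induces a Morita equivalence between $\beta_L$ and a block $\beta$ of $C$, and $(\wD,\beta)$ is a $\wB$-subpair.

For $a\in\cN_L$ there is a bijective $a$-intertwiner $f$ of $\cX$, and Lemma \ref{dade} gives an $a$-intertwiner $f[P]$ of $\cX[P]$. So $\cN_L$ fixes $\beta$. The two blocks have inertial quotients of the same order, so $N_\beta=CN_L(\wD)$ and $\cN=C\cN_L$.

Put $\zeta=\cX[P]\otimes_{C_L}\zeta_L$. For $n\in N_L(\wD)$ let $f_n$ be conjugation by $n$ on $\cX$, and let $n$ act on $\zeta$ as $f_n[P]\otimes n$. For $n\in C_L$ this is the given action. We obtain a $kN_\beta$-module, and the maps $f[P]$ show that it is $\cN$-stable.

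\emph{Step 4: transport.} For $g\in\cL_a(\varphi_L)$ define
\[\iota(f\otimes g)=f[P]\otimes\iota_L(g)\in\cL_a(\zeta).\]
Another choice of $f$ differs by a central unit $z$ of the block. As $z$ acts on $\varphi$ by the same scalar as $\Br_\wD(z)$ on $\zeta$, the map $\iota$ is well defined. It is a link that is strict on $N_L(\wD)$, and it extends to a strict link over $\cN_\chi$.

Let $a\in\cN_\chi^0$ centralize $\wD$, and let $u\in Z_a(\wG)$. After multiplying by an element of $C$ we may assume that $a\in\cN_L$. Since $\cX$ is a Morita bimodule, there is $u_L\in kLb_L$ with $ux=f(x)u_L$ for all $x\in\cX$. It satisfies $u_Ly=a(y)u_L$ for $y\in L$, so it lifts to $Z_a(L)$. Applying $\Br_P$ gives $\Br_\wD(u)x=f[P](x)\Br_\wD(u_L)$ on $\cX[P]$. Thus $u$ acts on $\varphi$ as $f\otimes u_L$, and $\Br_\wD(u)$ acts on $\zeta$ as $f[P]\otimes\Br_\wD(u_L)$. Step 2 completes the proof.
\end{proof}

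\subsection{Local characters}
The module $\zeta$ has defect zero for $N_\beta/\wD$. Let $\wh\zeta$ be its lift to an ordinary character. Put $\Theta=N_\beta/O^\ell(C)$. This is the product of the groups $\Theta_i$ attached to the $b_i$ in \S\ref{s32}, and we again write $\Theta=\wD\rtimes I$. We have
\begin{equation}\label{tens}
\cO N_\beta\beta\cong\End_\cO(\wh\zeta)\otimes\cO\Theta .
\end{equation}
So the characters in the Brauer correspondent of $\wB$ in $N$ are $\psi_\eta=\Ind_{N_\beta}^N(\wh\zeta\eta)$, with $\eta\in\Irr(\Theta)$. An element $a\in\cN$ acts on the first factor of \eqref{tens} with the $\ell'$-part of $\tau_a$, and on the second with the $\ell$-part. With this action, $\eta\mapsto\psi_\eta$ is equivariant.

Call $\eta$ \emph{residually trivial} if there is a strict residual link from $\eta$ to the trivial module over $\cN_\eta$ that sends $\mathrm{id}\in\cL_a(\eta)$ to $1$ whenever $a\in\cN^0$ centralizes $\Theta$.

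\begin{lm}\label{triv}
Every $\eta\in\Irr_{\ell'}(\Theta)$ is residually trivial.
\end{lm}
\begin{proof}
For $\ell=2$ the character $\eta$ is linear and reduces to the trivial module. Let $\ell$ be odd.

Take the Clifford correspondent of $\eta$ over a linear character of $\wD$. After conjugation, the stabilizer in $I$ of that linear character is a product of groups $J\wr\Sy_t$ with $J\le(\F_\ell^\times)^{i+1}$. Now take a Clifford correspondent over a linear character of the base group of this product. Its reduction is a simple module for a smaller product of the same kind. It is a tensor product of modules $x^{\otimes t}\otimes S^\pi$, where $x:J\to\F_\ell^\times$ and $S^\pi$ is a Specht module over $\F_\ell$.

Extend each $x$ to a homomorphism $(\F_\ell^\times)^{i+1}\to\F_\ell^\times$, in a way that depends only on $(i,J,x)$. The stabilizer in $\cN$ of our data acts on $\wD/\Phi(\wD)$ through the groups $(\F_\ell^\times)^{i+1}\wr\Sy_t$ and through permutations of factors with equal $(i,t,J,x,\pi)$. It therefore acts on the tensor product over $\F_\ell$, and semilinearly over $k$. Elements of $\cN^0$ that centralize $\wD$ act trivially. This action is a link to the trivial module. Compose it with the two Clifford links and the reduction link, and extend by strictness.
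\end{proof}

\begin{prop}\label{resid}
Let $\chi\in\Irr(\wB)$ and let $\eta\in\Irr(\Theta)$ be residually trivial, with $\cN_\chi=\cN_\eta$. Then there is a good residual link $\chi\to\psi_\eta$ over $N\cN_\chi$.
\end{prop}
\begin{proof}
Compose the residual links $\psi_\eta\to\wh\zeta\eta\to\wh\zeta\to\zeta$, where the second comes from residual triviality. Combining this with Proposition \ref{glob} and extending gives a strict residual link $\chi\to\psi_\eta$. By Lemma \ref{ratio}, it is enough to check compatibility at elements $a\in\cN^0_\chi$ that centralize $\wD$.

The group $O_\ell(\Theta)$ contains its centralizer in $\Theta$, and $\wD$ is a Sylow subgroup of $\Theta$. So $a$ acts on $\Theta$ through a class in $H^1(\Theta/O_\ell(\Theta),Z(O_\ell(\Theta)))$ that vanishes on a Sylow subgroup. After multiplying $a$ by an element of $Z(\wD)$, we may therefore assume that it centralizes $\Theta$.

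For $u\in Z_a(\wG)$, the element $u|_{N_\beta}\beta$ then has the form $f\otimes v$ in \eqref{tens}, with $v\in Z(\cO\Theta)$. The group $\Theta$ has only one block, so $v$ acts on $\eta$ and on the trivial character by congruent scalars. Finally $u|_{N_\beta}$ acts on $\zeta$ as $\Br_\wD(u)$, because $\wD$ acts trivially.
\end{proof}

\section{Height zero characters}\label{s5}

\subsection{General linear and unitary groups}

\begin{lm}\label{ellpart}
Let $X_1$ and $X_2$ be $\cN$-stable subgroups of $\wG$ that contain $N$. Let $\theta_i$ be a height zero character in the Brauer correspondent of $\wB$ in $X_i$. Suppose that $\Gamma\le\cN$ fixes $\theta_1$ and $\theta_2$, that $\Gamma\cap\wG=\wD C$, and that $\Gamma/\wD C$ is an $\ell$-group. Then there is a strict link $\theta_1\to\theta_2$ over $\Gamma$.
\end{lm}
\begin{proof}
We have $\Br_\wD(\Tr_{\wD C}^{X_i}\beta)=\Tr_{\wD C}^N\beta$, which is $|I|$ times a block idempotent of $N$. So $|X_i:\wD C|\,\theta_i(\beta)/\theta_i(1)$ is a unit. As $\theta_i$ has height zero, $\theta_i(\beta)/\wh\zeta(1)$ is prime to $\ell$.

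The $\beta$-part of the restriction of $\theta_i$ to $\wD\times O^\ell(C)$ is a sum of characters $\lambda\wh\zeta$ with $\lambda\in\Irr(\wD)$. Hence some $\Gamma$-stable $\lambda_i\wh\zeta$, with $\lambda_i$ linear, has multiplicity prime to $\ell$. Lemma \ref{det}(b) links $\theta_i$ to $\lambda_i\wh\zeta$.

The group $\wh T$ twists $\lambda_1$ and $\lambda_2$ in the same way. So $\lambda_2\lambda_1^{-1}$ is fixed by the image of $\Gamma$ in $A\times H$. By \eqref{split}, this image splits over $\wD$ modulo $O^\ell(C)$. Thus $\lambda_2\lambda_1^{-1}$ extends to a one-dimensional semilinear representation of $\Gamma$. Tensoring with it links $\lambda_1\wh\zeta$ to $\lambda_2\wh\zeta$.
\end{proof}

\begin{thm}\label{GL}
There is an $N\cN$-equivariant bijection from $\Irr_0(\wB)$ to the set of height zero characters of the Brauer correspondent of $\wB$ in $N$. Corresponding characters lie over the same character of $Z(\wG)$ and are joined by a good link over their stabilizer.
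\end{thm}
\begin{proof}
The Morita equivalence with $b_L$ preserves heights. Apply Lemma \ref{count} to each $b_i$, with the same choices for isomorphic factors. This gives an $\cN_L$-equivariant bijection $\chi\mapsto\eta$ onto $\Irr_{\ell'}(\Theta)$, and we send $\chi$ to $\psi_\eta$. Central characters agree on $Z(\wG)_\ell$ by Lemma \ref{count}, and on $Z(\wG)_{\ell'}$ because the blocks correspond.

Lemma \ref{triv} and Proposition \ref{resid} give a good residual link. Lemma \ref{ellpart}, applied to the preimage of a Sylow $\ell$-subgroup of $\cN_\chi/\wD C$, provides the hypothesis of Lemma \ref{det}(c).
\end{proof}

If $\ell\nmid\qq-1$, then $D=\wD$ and $\Irr^*=\Irr_0$, so $\wB$ satisfies $(*)$. \emph{For the rest of this section we assume that $\ell\mid\qq-1$ and that $D$ is non-central.} Then $e=1$ for each $b_i$, and $\wD$ is a Sylow $\ell$-subgroup of $L$.

\subsection{Restriction to $G$}
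Suppose that $\wD$ has a single summand. Then $L=\GL_w(\qq^d)$ with $w=\ell^j$, and $\mu$ is the Sylow $\ell$-subgroup of $\GL_1(\qq^d)$. We identify the $|\mu|$-th roots of unity in labels with $\Irr(\mu)$, and we fix $\rho\in\Irr(\mu)$ of order $\ell$. If $j\ge1$, then either $\wD=D_1\wr C_\ell$ with $D_1\ne\{\pm1\}$ a Sylow subgroup of $\GL_{w/\ell}(\qq^d)$, or $w=2$ and $\wD$ is semidihedral.

\begin{lm}\label{extra}
We have $\Irr^*(\wB)=\Irr_0(\wB)$ unless $\wD$ has a single summand and $w>1$. In that case the additional characters are given by the following labels for $L$.
\begin{enumerate}
\item If $\wD=D_1\wr C_\ell$: the labels whose value on each element of one coset $\alpha\langle\rho\rangle\subseteq\Irr(\mu)$ is the same hook partition of $w/\ell$.
\item If $\wD$ is semidihedral: the label with value $(1)$ on the orbit of primitive fourth roots of unity.
\end{enumerate}
\end{lm}
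\begin{proof}
Let $U$ be the stabilizer of $\chi\in\Irr(\wB)$ in $\wh T_\ell$. Since $T$ is cyclic, $\chi\in\Irr^*(\wB)$ if and only if the height of $\chi$ is $\log_\ell|U|$.

Let $t\in L$ be the $\ell$-element of the label, where $L$ is identified with its dual, and let $\lambda$ be the unipotent character of $C_L(t)$. Put $L_t=\{g\in L:[g,t]\in Z(\wG)_\ell\}$. The height of $\chi$ is the $\ell$-adic valuation of $|L:C_L(t)|\lambda(1)$, and $|U|$ divides $|L_t:C_L(t)|$. So if $\chi\in\Irr^*(\wB)$ has positive height, then $\ell\nmid\lambda(1)$, and we may assume that $t\in\wD\le L_t$ and $t\notin Z(\wD)$.

The commutator of $t$ with an element of one summand is scalar, and it is trivial on all other summands. So there is only one summand, and $w>1$. If $\wD$ is semidihedral, then $t$ is an element of order $4$ in the cyclic subgroup of index $2$. Otherwise, commutators with the first factor $D_1$ show that $t$ lies in the centre of the base group. Commutation with the $\ell$-cycle then shows that its eigenvalues form a coset of $\langle\rho\rangle$. Thus $|U|=\ell$, and the $\ell$ partitions are equal and of $\ell'$-degree, so they are hooks. Conversely, the listed characters have height $1$ and $|U|=\ell$.
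\end{proof}

\begin{prop}\label{easy}
If $\wD$ has at least two summands, or has one summand and $w=1$, then $\wB$ satisfies $(*)$.
\end{prop}
\begin{proof}
Suppose first that there are at least two summands. The determinant maps each of them onto $T_\ell$, so $D$ projects onto each. The natural module over $\ol\F_p$ is the direct sum of the subspaces on which the summands act. On each subspace the irreducible constituents are faithful for the summand and form one $F$-orbit.

If two subspaces had a common constituent for $D$, the two projections would have the same kernel on $D$. This forces exactly two summands, with the determinant injective on both. Both would then act by scalars, and $D$ would be central. Hence $\wM$ permutes the subspaces. It normalizes the product $\wD$ of the projections, and so $\wM=N$.

The characters in $\Irr^*(\wt b)$ are those that are trivial on $[D,D]$. An irreducible character of $\wD$ is trivial on $[D,D]$ if and only if its degree equals the order of its stabilizer $U$ in $\Irr(\wD/D)$. Now $|U|$ divides the degree of its factor on each summand, so this happens only for linear characters. Thus $\Irr^*=\Irr_0$ on both sides, and Theorem \ref{GL} applies.

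Suppose now that $w=1$. Then $L$ is a torus, $\wD$ is cyclic and $N_\beta=C$. The group $X=C_\wG(D)$ has the form $\GL_{n'}(\qq^{d'})$. Its block $\beta^X$ has the same data $L$, $\hat s$ and $\wD$, and its stabilizer in $\wM$ is $X$. All characters of $\wB$ and of $\beta^X$ have height zero.

Apply Theorem \ref{GL} to both $\wG$ and $X$. It identifies $\Irr(\wB)$ and $\Irr(\beta^X)$ equivariantly with $\Irr(\beta)$, and it links corresponding characters over their stabilizer in $\cN$. Compose these links with the Clifford link for induction from $X$ to $\wM$, and extend by strictness. The result is compatible at the elements that centralize $\wD$, so it is good by Lemma \ref{ratio}.
\end{proof}

\subsection{Blocks with one non-abelian summand}
Now let $L=\GL_w(\qq^d)$ with $w=\ell^j>1$. Write $d=\delta m$, where $\delta$ is a power of $\ell$ and $\ell\nmid m$. Put $G_w=\GL_w(\qq^\delta)$ and $G_m=\GL_m(\qq^\delta)$. Their tensor product $G_w\circ G_m$ is a subgroup of $\GL_{wm}(\qq^\delta)\le\wG$, and it is normalized by $E_\delta$. The permutation matrix $c$ of \S\ref{s31} is even here, so $E_\delta\le G\rtimes E$. We take $\wD$ to be the $E_\delta$-stable Sylow subgroup of $G_w$ from \S\ref{s32}, so that $C=G_m$.

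Two cases are exceptional, and both have $\delta=1$:
\[\text{(E2)}\ \ \ell=w=2\text{ and }\qq^\delta\equiv\pm3\bmod8;\qquad\qquad\text{(E3)}\ \ \ell=w=|\mu|=3.\]

\begin{lm}\label{normD}
Let $\Theta$ be the group of those elements of $N_{G_w}(D)$ whose determinant is an $\ell$-element. Then
\[N_A(D)=(\Theta\times O^\ell(G_m))\rtimes E_\delta,\qquad\wM_\beta=\Theta\times O^\ell(G_m).\]
\begin{enumerate}
\item Outside {\rm(E2)} and {\rm(E3)} we have $\wM=N$, and $\Theta$ is the group so denoted before.
\item In {\rm(E2)} we have $D=Q_8$ and $\Theta\cap G=\SL_2(3)$. Moreover
\[\Theta/[D,D]=\{(x,g)\in\mu\times\Sy_4: x\text{ is a square in $\mu$ if and only if $g$ is even}\}.\]
\item In {\rm(E3)} we have $D=3^{1+2}$, $\Theta\cap G=D\rtimes Q_8$ and $\Theta/[D,D]=3^2\rtimes\SL_2(3)$.
\end{enumerate}
\end{lm}
\begin{proof}
The group $D$ contains the Sylow subgroup $D^0=\wD\cap\SL_w(\qq^\delta)$ of $\SL_w(\qq^\delta)$, which is absolutely irreducible. If $\delta>1$, the elements $\diag(x,x^{-1},1,\dots,1)$ with $x\in\mu$ distinguish the $\delta$ Frobenius twists of its natural module. Hence $C_\wG(D)=G_m$ and $N_A(D)=(N_{G_w}(D)\circ G_m)\rtimes E_\delta$. Since $w$ is a power of $\ell$ and $\ell\nmid m$, the central product is $\Theta\times O^\ell(G_m)$. It is the stabilizer of $\beta$ in $\wM$ by Proposition \ref{glob}.

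The group $\Theta$ normalizes $D^0$. Let $\ell=2$. Outside (E2), the Sylow $2$-subgroups of $\PSL_w(\qq^\delta)$ are self-normalizing \cite{Ko}, so $\Theta=\wD$.

Let $\ell$ be odd, and let $S^0$ be the group of diagonal matrices in $D^0$. For a non-trivial permutation $g$ of $\ell$-power order, $(g-1)^2$ annihilates $S^0$ only in (E3). So outside (E3), $S^0$ contains every abelian normal subgroup of $D^0$. Then $\Theta$ is monomial, and it normalizes $\mu^wD=\wD$.

Parts (b) and (c) are the classical descriptions of the normalizers of $2^2$ in $\mathrm{PGL}_2$ and of $3^2$ in $\mathrm{PGL}_3$.
\end{proof}

From now on we take $\wh\zeta$ to be trivial on $\Theta$. On $N_\beta$ this changes $\zeta$ by an invariant linear character of $I$, which is residually trivial by Lemma \ref{triv}. So Proposition \ref{glob} remains valid. The characters of $\wt b$ are $\psi_\eta=\Ind_{\wM_\beta}^\wM(\eta\wh\zeta)$, and $\psi_\eta\in\Irr^*(\wt b)$ exactly when $\eta$ is trivial on $[D,D]$. The proof of Proposition \ref{resid} also applies in (E2) and (E3), with $\wM$ in place of $N$. Indeed, $O_\ell(\Theta)$ still contains its centralizer and $\wD$ is still a Sylow subgroup of $\Theta$.

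\begin{prop}\label{bij}
There is an equivariant bijection $\Irr^*(\wB)\to\Irr^*(\wt b)$, $\chi\mapsto\psi_\eta$, that preserves heights and central characters. Every $\eta$ that occurs is residually trivial.
\end{prop}
\begin{proof}
\emph{The general case.} For height zero characters we use Lemmas \ref{count} and \ref{triv}. Let $\theta\in\Irr(\wD)$ be non-linear and trivial on $[D,D]$. Then $\theta(1)=|U|$, where $U$ is the stabilizer of $\theta$ in $\Irr(\wD/D)$.

Suppose that $\wD=D_1\wr C_\ell$. If $\theta$ extended $\theta_1^{\otimes\ell}$, then $|U|\le\theta_1(1)$ would force $\theta$ to be linear. So $\theta$ is induced from a character $\theta_1\otimes\dots\otimes\theta_\ell$ of the base group. A subgroup of index at most $\ell$ in $U$ fixes every $\theta_i$. Hence
\[\ell\prod\theta_i(1)=|U|\le\ell\min\theta_i(1).\]
Thus the $\theta_i$ are linear, and $U$ has order $\ell$ and permutes them cyclically.

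Write $I=I_1\times C_{\ell-1}$, where $I_1$ acts diagonally on the base group and $C_{\ell-1}$ normalizes the $\ell$-cycle. There is a unique $C_{\ell-1}$-conjugate of $\theta$ for which $\theta_{i+1}=\theta_i\cdot(\rho\circ\det)$. By Clifford theory, the characters $\eta$ over such $\theta$ therefore correspond to the orbits of $\langle\rho\rangle$ on $\Irr_{\ell'}(D_1\rtimes I_1)$. By \eqref{ab}, these are labelled by a coset $\alpha\langle\rho\rangle$ and an index $1\le y\le w/\ell$. The labels in Lemma \ref{extra}(a) have the same form, since $w/\ell$ has $w/\ell$ hook partitions. On both sides $\cN$ acts only on the coset, and the central character is $\prod_i(\alpha\rho^i)^{w/\ell}$.

If $\wD$ is semidihedral, then $\wD/[D,D]$ is dihedral of order $8$. So there is one additional character on each side, and both are trivial on $-1$.

In both situations $\eta$ is the induced character of a linear Clifford correspondent, taken with respect to the base group or to the cyclic subgroup of index $2$. The reduction of this linear character is a character of a subgroup of $I$. It extends as in the proof of Lemma \ref{triv}, so $\eta$ is residually trivial.

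\emph{Case} (E2). Let $\eta_1,\eta_2,\eta_3$ be fixed characters of $\Sy_4$ of degrees $1,2,3$. The characters of $\Theta/[D,D]$ are $\alpha\eta_1$ and $\alpha\eta_3$ for $\alpha\in\Irr(\mu)$, and $\alpha\eta_2$ for $\alpha$ modulo $\langle\rho\rangle$. We match $\alpha\eta_1$ and $\alpha\eta_3$ with the two labels supported on $\alpha$. If $|\mu|=2$, one character remains on each side. If $|\mu|=4$, we match the label supported on $\alpha\langle\rho\rangle$ with $\alpha\rho'\eta_2$, where $\rho'^2=\rho$. This is equivariant, and both central characters are $\alpha^2\rho$.

\emph{Case} (E3). The group $3^2\rtimes\SL_2(3)$ has rational characters $\eta_1,\eta_2,\eta_3,\eta_8$, each being the only rational character of the indicated degree. Its characters are $\eta_3$ and the $\alpha\eta_i$, with $i\in\{1,2,8\}$ and $\alpha\in\Irr(\mu)$. We match the $\alpha\eta_i$ with the three labels supported on $\alpha$, and $\eta_3$ with the additional character. All of them are trivial on $\mu$.

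In both exceptional cases, the reduction of each $\eta$ has a composition factor of multiplicity one that is trivial, or $D/\Phi(D)$, or (for $\ell=3$) the symmetric square of $D/\Phi(D)$. The group $N_\bA(D)$ acts on these modules over $\F_\ell$. So $\eta$ is residually trivial by Lemma \ref{det}(a).
\end{proof}

By Proposition \ref{resid}, corresponding characters are joined by a good residual link. If they have height zero, it lifts by Lemmas \ref{ellpart} and \ref{det}(c). It remains to treat the characters of Lemma \ref{extra}.

\subsection{Generalized Gelfand--Graev models}
Let $\chi$ be one of these characters, let $\psi_\eta$ be its image, and put $\theta=\eta\wh\zeta\in\Irr(\wM_\beta)$. Let $P$ be a Sylow $\ell$-subgroup of $\Lambda_\chi$. We need a strict link $\chi\to\theta$ over the preimage of $P$ in $N_\bA(D)_\beta$.

An element $\sigma\in H$ acts on $p$th roots of unity by an exponent $t_\sigma\in\langle\ell\rangle\le\F_p^\times$. For $\ell=2$, put $\sg(\sigma)=1$ if $t_\sigma$ is a square in $\F_q$, and $\sg(\sigma)=-1$ otherwise. Let $G^+=\{g\in\SL_n(\ol\F_p):F(g)=\pm g\}$. We define
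\begin{align*}
\bA^1&=\wh T\rtimes((G\rtimes E)\times H),\\
\bA^\sg&=\wh T\rtimes\{(gx,\sigma)\in((G^+/\{\pm1\})\rtimes E)\times H:F(g)=\sg(\sigma)g\}\qquad(\ell=2).
\end{align*}
Both groups act on $\cO\wG$ and map onto $\Lambda$.

Let $(X,V)$ be $(\wG,\chi)$ or $(\wM_\beta,\theta)$. We call $V$ \emph{split} if the stabilizer of $(X,V)$ in the preimage of $P$ in $\bA^1$ acts on $V$ by intertwiners, extending the action of $X\cap G$. We define \emph{$\sg$-split} in the same way with $\bA^\sg$. For $\ell=2$ the labels show that $-1$ acts trivially on $V$, so this makes sense.

\emph{If $\chi$ and $\theta$ are both split, or both $\sg$-split, then the required link exists.} Indeed, the stabilizer of $\theta$ then acts on $\Hom(\theta,\chi)$. Combine this action with conjugation by $\wM_\beta$. Since the central characters agree, the combined action factors through the image in $\bA/Z(\wG)$, and that image is the whole preimage of $P$.

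To show that $V$ is split or $\sg$-split, it suffices to find a \emph{model}. By this we mean a subgroup $Y\le X\cap G$, a character $\nu\in\Irr(Y)$ of multiplicity one in $V$, and a subgroup $\Gamma_1$ of $\bA^1$ or $\bA^\sg$ with two properties:
\begin{itemize}
\item $\Gamma_1$ fixes $X$, $V$, $Y$ and $\nu$, and maps onto $P$ with kernel the image of $Y$;
\item $\Gamma_1$ acts on $\nu$ by intertwiners, extending the action of $Y$.
\end{itemize}
Multiplicity one transfers the action of $\Gamma_1$ to $V$. It combines with the action of $X\cap G$ because $\wh T$ is trivial on $G$.

\begin{lm}\label{globsplit}
The character $\chi$ is $\sg$-split in case {\rm(E2)} and split otherwise.
\end{lm}
\begin{proof}
Let $\lambda$ be the label of $\chi$ for $\wG$. Let $\mathsf n\in\mathfrak{gl}_n(\F_p)$ be nilpotent in Jordan form, of type $\sum_\fo|\fo|\lambda(\fo)'$, and let $h$ be its diagonal Dynkin cocharacter. Let $v\in\SL_n(\F_p)$ consist of antidiagonal blocks with alternating signs, one for each Jordan block. Then $F_p$ and $v\gamma$ commute and fix $\mathsf n$ and $h$, and $(v\gamma)^2=h(-1)$. By Lang's theorem in $\SL_n$, we may replace $\gamma$ by $v\gamma$ in the definition of $F$.

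Let $U$ be the group of rational points of the unipotent radical defined by $h$. Kawanaka attaches to $\mathsf n$ a character $\nu\in\Irr(U)$, which has multiplicity one in $\chi$ \cite[\S3.2]{Ka}; see also \cite[\S4]{CS17}. It is the unique character over the linear character of $U_{\ge2}$ given by the trace form with $\mathsf n$. So $\nu$ is fixed by $F_p$ and by $v\gamma$. It is also fixed by $(h(c_\sigma),\sigma)$, where $c_\sigma^2=t_\sigma^{\pm1}$ and the sign depends only on conventions.

These elements lift $P$ homomorphically to the stabilizer of $(U,\nu)$ in three cases.
\begin{enumerate}[label=(\roman*)]
\item If $\ell$ is odd, use the $\ell$-part of $\langle F_p\rangle$, and take $c_\sigma\in\F_p^\times$ to be an $\ell$-element. The lift lies in $\bA^1$.
\item If all Jordan blocks have odd size, then $h(-1)=1$, and $h(c_\sigma)\in\SL_n(\F_p)$ depends only on $t_\sigma$. The lift lies in $\bA^1$.
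\item If $\ell=2$ and all Jordan blocks have even size, then $h(-1)=-1$ and $F(h(c_\sigma))=\sg(\sigma)h(c_\sigma)$. The lift lies in $\bA^\sg$.
\end{enumerate}
As $\nu(1)$ is prime to $\ell$, a determinant argument shows that the lift acts on $\nu$ by intertwiners. So we have a model. Case (ii) will be used in the next lemma.

For odd $\ell$ we are done. For $\ell=2$, Lemma \ref{extra} shows that (iii) applies, so $\chi$ is $\sg$-split. If $q\equiv\pm1\bmod8$, then $2$ is a square in $\F_q$, so $\sg=1$ and $\chi$ is split. If $q\equiv\pm3\bmod8$ and $4\nmid n$, we are in (E2).

Finally let $4\mid n$, so that $\chi$ is as in Lemma \ref{extra}(a). Put $Z^+=\{z\in\ol\F_p^\times:z^{\qq-1}=\pm1\}$. The $2$-part of the central character of $\chi$ is $z\mapsto\alpha(z^w)$, and the same formula defines an extension to $Z^+$. This extension is unchanged when $\alpha$ is replaced by $\alpha\rho$, because $\rho(z^w)$ is the value of a character of order two at $(z^2)^{n/2}$. So it is $P$-invariant, where $\tau\in\wh T$ acts by multiplication with $\tau(z^n)$. The odd part of the central character extends uniquely to a character of odd order.

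We can therefore extend $\chi$ invariantly to $\wG Z^+=\wG G^+$. The action of $G^+/\{\pm1\}$ then combines with that of the preimage of $P$ in $\bA^\sg$. The group they generate contains the preimage of $P$ in $\bA^1/\{\pm1\}$. Hence $\chi$ is split.
\end{proof}

\begin{lm}\label{locsplit}
The character $\theta$ is $\sg$-split in case {\rm(E2)} and split otherwise.
\end{lm}
\begin{proof}
By Lemma \ref{normD}, we can identify $P$ with a subgroup of $\wh T\rtimes(E_\delta\times H)$ that fixes $\theta$. The restriction of $\wh\zeta$ to $G_m$ is, up to sign, an irreducible Deligne--Lusztig character. So it contains a regular linear character $\nu_m$ of a Sylow $p$-subgroup $U_m$ exactly once.

Apply (i) or (ii) of the previous proof to $G_m$, noting that $m$ is odd if $\ell=2$. After modifying its elements by elements of $\SL_m(\qq^\delta)$, the group $P$ fixes $(U_m,\nu_m)$. Its action on $G_w$ is unchanged.

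Outside (E2), it now suffices to find a $P$-stable subgroup $Y_0\le\Theta\cap G$ with a $P$-stable linear character $\nu_0$ of multiplicity one in $\eta$. Then $Y=Y_0\times U_m$, $\nu=\nu_0\times\nu_m$ and $\Gamma_1=Y\rtimes P$ form a model.

\emph{The general case with $(w,\delta)\ne(2,1)$.} Take $Y_0=D$. It contains the $\ell$-cycle $\pi$ of $D_1\wr C_\ell$, which is fixed by $E_\delta$. The restriction of $\eta$ to $\wD$ is a sum of distinct $I$-conjugate characters of degree $\ell$, and their number is prime to $\ell$. No two of them differ by a character of $\wD/D$, because $I$ is an $\ell'$-group that centralizes the $\ell$-group $\wD/D$. Each of them restricts to $D$ as a sum of $\ell$ distinct linear characters, exactly one of which is trivial on $\pi$. The $\ell$-group $P$ fixes one of the characters so obtained.

\emph{The case $(w,\delta)=(2,1)$ with $q\equiv\pm1\bmod8$.} Again take $Y_0=D$. It is a self-normalizing generalized quaternion Sylow subgroup of $\SL_2(\qq)\cong\SL_2(q)$. Since $\gamma$ is inner on $\SL_2$, the group $E$ acts on $\SL_2(q)$ by products of inner and field automorphisms. Such a product that normalizes $D$ fixes every linear character of $D$. For $q\equiv1\bmod4$ this is visible on the monomial Sylow subgroup, and otherwise the field automorphisms have odd order. These characters are rational, so we may take either constituent of $\eta|_D$.

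\emph{Case} (E3). Take $Y_0=\Theta\cap G$. On it $\eta_3$ is the sum of three distinct rational linear characters. The $3$-part of $E$ centralizes $\wD=\mu\wr C_3$, so it acts on $\Theta$ through $Z(\wD)$, that is, trivially. Any of the three characters will do.

\emph{Case} (E2). Take $Y_0=\SL_2(3)$, and let $\nu_0$ be a constituent of $\eta|_{Y_0}$. It is linear of order $3$ and has multiplicity one. Since $2$ is a non-square in $\F_q$, an element $\sigma$ inverts $\nu_0$ exactly when $\sg(\sigma)=-1$. The $2$-part of $E$ is $\langle\gamma\rangle$, which acts on $Y_0$ by inner automorphisms. The normalizer of $D$ in $\SL_2(\ol\F_p)$ is binary octahedral. Its elements outside $Y_0$ lie in $G^+\setminus G$, and they invert $\nu_0$.

Multiply each element of $P$ that has $\sg=-1$ by such an element. Together with $Y=Y_0\times U_m$ we obtain a subgroup $\Gamma_1\le\bA^\sg$ that fixes $\nu=\nu_0\times\nu_m$. The linear character $\nu$ has odd order and $P$ is a $2$-group, so $\nu$ extends to a semilinear representation of $\Gamma_1$. This is a model.
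\end{proof}

\section{Proofs of the main statements}\label{s6}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{crit}, we have to verify $(*)$ for each block $\wB$ for which $D$ is non-central. If $\ell\nmid\qq-1$, this is Theorem \ref{GL}. If $\ell\mid\qq-1$, Proposition \ref{easy} applies unless $\wD$ has a single summand and $w>1$.

In that case Proposition \ref{bij} gives the bijection, and Proposition \ref{resid} gives good residual links. A strict link exists over the preimage of a Sylow $\ell$-subgroup of $\Lambda_\chi$. For height zero characters this follows from Lemma \ref{ellpart}, and for the others from Lemmas \ref{globsplit} and \ref{locsplit}. By Lemma \ref{det}(c) the residual links lift.
\end{proof}

The corollary follows by restricting $\Omega$ to one block.

\begin{proof}[Proof of Theorem \ref{A}]
We regard $\PSL_2(4)$ as $\PSL_2(5)$ and $\PSL_3(2)$ as $\PSL_2(7)$. Then the universal covering group of $S$ is $G=\SL_n(\epsilon q)$. For $\ell\ne p$, Theorem \ref{B} gives the result.

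Let $\ell=p$. We adapt the argument used in \cite{Sp} for the inductive AM condition. Every block of $G$ has defect zero or has a Sylow $p$-subgroup $U$ as a defect group. The blocks of the second kind are determined by their characters on $Z(G)$ \cite[Theorem 6.18]{CE}. So only $D=U$ has to be considered.

By \cite{Ru21,Jo}, there is an $\Aut(G)_U\times\cH$-equivariant bijection $\Irr_{p'}(G)\to\Irr_{p'}(N_G(U))$ that satisfies (i) and (ii) of \eqref{rel} in $G\rtimes\Aut(G)_U$. It preserves central characters, so it respects Brauer correspondence. The projective representations descend modulo the $p'$-group $W=Z(G)\cap\ker\chi$.

By (i), the assignment $\cP(x)\mapsto\cP'(x)$ is a strict link over the group on which $\cP'$ is defined. An automorphism of $G$ that centralizes $U$ is inner \cite[Corollary 3.1.4]{GLS}. So by Lemma \ref{ratio}(b), the group $R$ is generated by $N_G(U)/W$ and by elements that centralize $G/W$. The character $\nu$ is trivial on the former by strictness, and on the latter by (i). The link is therefore good, and (iii) follows as in the proof of Lemma \ref{triple}.
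\end{proof}

\end{document}
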